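\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gl}{\lambda}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[The vanishing discount rate for nonlocal HJ equations]
{The rate of the vanishing discount limit\\ for nonlocal Hamilton--Jacobi equations}
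\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a dichotomy for the equation $\gl u-\II u+\frac12|Du+P|^2-V=c$ on the torus, where $\II$ is generated by an arbitrary L\'evy measure. If the jumps generate a dense subgroup, then for every smooth potential the solutions converge, as $\gl\to0^+$, at the optimal rate $\gl$ up to additive constants and at an algebraic rate in the uniform norm. Otherwise the convergence can be arbitrarily slow. No ellipticity and no Diophantine condition is needed: a single jump by a Liouville vector is allowed. The proof rests on a contraction estimate for the optimally controlled process, whose drift may be discontinuous. This estimate holds for uniformly convex Hamiltonians under a spanning condition, and also yields exponential convergence at large times.
\end{abstract}

\maketitle

\section*{Introduction}

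We investigate how fast the solutions of the nonlocal Hamilton--Jacobi (HJ) equation
\begin{equation}\label{El}
\gl u-\II u+H(x,Du)=c\quad\text{in }\T^d \tag{E$_\gl$}
\end{equation}
converge as $\gl\to0^+$. The Hamiltonian $H$ is convex in the momentum, the operator
\[
\II\varphi(x):=\int_{\R^d}\big(\varphi(x+z)-\varphi(x)-\1_{\{|z|<1\}}\,z\cdot D\varphi(x)\big)\,\nu(dz)
\]
is associated with an arbitrary L\'evy measure $\nu$, and $c$ is the \emph{critical constant}, the only real number for which
\begin{equation}\label{E0}
-\II u+H(x,Du)=c\quad\text{in }\T^d \tag{E$_0$}
\end{equation}
has viscosity solutions. Davini and Ishii \cite{DI} showed that the solution $u_\gl$ of \eqref{El} converges uniformly to a solution $u_0$ of \eqref{E0}. Their argument passes through weak limits of Mather measures and gives no rate.

We call $\nu$ \emph{irreducible} if its support generates a dense subgroup of $\T^d$. Equivalently, no $k\in\Z^d\setminus\{0\}$ satisfies $k\cdot z\in\Z$ for $\nu$-a.e.\ $z$. This is a weak requirement. It is met by the Dirac mass at a vector $a$ whenever $1,a_1,\dots,a_d$ are rationally independent, and by a one-dimensional fractional Laplacian along any rationally independent direction. Our main result says that, for mechanical Hamiltonians, it decides whether a rate holds for all potentials.

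\begin{theorem}\label{main}
Let $H(x,p)=\frac12|p+P|^2-V(x)$, with $P\in\R^d$ and $V\in C^\infty(\T^d)$.
\begin{itemize}
\item[(a)] If $\nu$ is irreducible, then for every $P$ and $V$ there are $C,\alpha>0$ such that
\begin{equation}\label{rates}
\osc(u_\gl-u_0)\le C\gl,\qquad \|u_\gl-u_0\|_\infty\le C\gl^\alpha\qquad\text{for all }\gl\in(0,1].
\end{equation}
Moreover, $\liminf_{\gl\to0^+}\osc(u_\gl-u_0)/\gl>0$ unless $V$ is constant.
\item[(b)] If $\nu$ is not irreducible, there is $P$ with the following property. For every positive function $\omega$ with $\omega(0^+)=0$ there is $V$ such that
\[
\limsup_{\gl\to0^+}\ \osc(u_\gl-u_0)/\omega(\gl)=+\infty .
\]
\end{itemize}
\end{theorem}

Part (a) is a nonlinear effect. If $\II u=u(\cdot+a)-u$, the solution of the linear equation $\gl u-\II u=V$ has Fourier coefficients $\hat V(k)/(\gl+1-e^{2\pi ik\cdot a})$. When $a$ is a Liouville vector, its oscillation is not even bounded for a suitable smooth $V$. The theorem says that the gradient term removes these small divisors for every potential, however small. The mechanism is not tied to mechanical Hamiltonians.

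\begin{theorem}\label{general}
Let $\nu$ be irreducible and let $H$ be smooth and uniformly convex in the sense of condition {\bf(H)} below. Assume that the values of $D_pH(x,Du_0(x))$, at the points where $u_0$ is differentiable, do not lie in an affine hyperplane.
\begin{itemize}
\item[(i)] There is $\gamma>0$ such that every solution $v\in C([0,\infty)\times\T^d)$ of
\begin{equation}\label{cauchy}
v_t-\II v+H(x,Dv)=c
\end{equation}
satisfies $\|v(t)-u_0-a\|_\infty\le Ce^{-\gamma t}$ for some constants $a$ and $C$.
\item[(ii)] For $\gl\le1/2$ we have $\min_{a\in\R}\|u_\gl-u_0-a\|_{L^1}\le C\gl$ and $\osc(u_\gl-u_0)\le C\gl|\log\gl|$.
\item[(iii)] If $H(x,p)=\frac12|p|^2+A(x)\cdot p-V(x)$, then \eqref{rates} holds.
\end{itemize}
\end{theorem}

For a mechanical Hamiltonian, the spanning hypothesis only says that $V$ is not invariant under a one-parameter group of translations, see Section \ref{sec.app}. All other potentials thus give exponential convergence at large times.

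The discount approximation goes back to \cite{LPV}. Its convergence for convex Hamiltonians was proved in \cite{DFIZ}, and for degenerate second-order equations in \cite{MT,IMT}. Rates are much less understood. For $\II=0$, Mitake and Soga \cite{MS} obtained error estimates under dynamical assumptions. Ni \cite{Ni} proved the rate $\gl$ when the Aubry set is a single hyperbolic equilibrium or periodic orbit, and gave examples of arbitrarily slow convergence; part (b) of Theorem \ref{main} is an elementary example of the same kind. As he points out, the rate $\gl$ for \emph{generic} potentials would follow from Ma\~n\'e's conjecture. For nonlocal equations, large time convergence was obtained in \cite{BCCI,BKLT,BLT} from compactness and the strong maximum principle, a method that gives no rate. If the image of $\nu$ on the torus dominates a multiple of the Lebesgue measure, a rate follows at once from the maximum principle. We know of no earlier rate that covers singular measures such as the two examples above.

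The proof studies the optimally controlled process, which follows the drift $b=-D_pH(x,Du_0)$ and jumps according to $\nu$. A jump replaces $b$ by a translate, so the process resembles a randomly switched flow. For such flows, bracket conditions give exponential ergodicity \cite{BH,BLMZ}, but those results need smooth vector fields. Here the drift is only of bounded variation, and we need estimates that are uniform as it varies with $\gl$ or $t$. We use instead that its divergence is bounded below and that it is optimal. As in \cite{Ev,CGMT}, we work with the adjoint equation, and we show two things about its solutions. They do not concentrate: the dissipation of an $L^q$ norm makes a solution comparable with its translates, so that it is in effect transported in $d+1$ independent directions. This step is inspired by \cite{DPR}, see also \cite{BW}, and by Serre's use of Monge--Amp\`ere test functions \cite{Se}. They also leave no vacuum: here we combine Nash's logarithmic transform \cite{Na} with a bilinear functional in the spirit of hypocoercivity \cite{DMS}. A Doeblin-type coupling then gives a contraction.

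Let us state the limits of these results. We treat translation-invariant jumps, while \cite{DI} allows the jumps to depend on the position. Under irreducibility the solutions of \eqref{E0} are unique up to constants, so the discount selects only a constant. We prove an algebraic rate for that constant, and do not know whether $\alpha=1$ is always possible. The rate for generic potentials when $\nu$ is not irreducible is not addressed.

Section \ref{sec.prel} lists the assumptions. Section \ref{sec.visc} sets up a viscous approximation. Section \ref{sec.dual} contains the estimates for the adjoint equation. Theorem \ref{general} is proved in Section \ref{sec.asy} and Theorem \ref{main} in Section \ref{sec.app}. Two technical lemmas are proved in the Appendix.

\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\section{Preliminaries}\label{sec.prel}

\subsection{Notation}
We work on a flat torus $\T$, the quotient of $\R^d$ by a lattice; lattices other than $\Z^d$ will appear in Section \ref{sec.app}. The Lebesgue measure of $\T$ is normalized to $1$. For a function $f$ on $\T$, we write $\bar f$ for its mean, $\|f\|_q$ for its $L^q$ norm, $\osc f:=\max f-\min f$ and $f^g:=f(\cdot+g)$. The symbol $\iint$ means integration over $(0,1)\times\T$. A \emph{density} is a smooth positive function on $\T$ with integral $1$. Constants $C$ never depend on $\gl$, $\eps$ or $n$.

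We recall two facts on semiconcave functions. If $D^2f\le M$ on $\T$, then
\begin{equation}\label{sc}
\|Df\|_\infty\le CM,\qquad \|Df\|_\infty^2\le 2M\osc f .
\end{equation}
If smooth functions $f_n$ with $D^2f_n\le M$ converge uniformly to $f$, then
\begin{equation}\label{sc2}
Df_n(x_n)\to Df(x)\quad\text{whenever $x_n\to x$ and $f$ is differentiable at $x$.}
\end{equation}

\subsection{Nonlocal HJ equations}
The following assumptions are always in force:
\begin{itemize}
\item[\bf(N)] $\nu$ is a positive Borel measure on $\R^d\setminus\{0\}$ with $\int 1\wedge|z|^2\,\nu(dz)<\infty$;
\item[\bf(H)] $H\in C^\infty(\T\times\R^d)$ and, for some $\theta>0$,
\[
\theta I\le D_p^2H\le\theta^{-1}I,\qquad |D^2_{xp}H|\le\theta^{-1}(1+|p|),\qquad |D_x^2H|\le\theta^{-1}(1+|p|^2).
\]
\end{itemize}
Under these assumptions, \eqref{El} and the Cauchy problem for \eqref{cauchy} satisfy the comparison principle and have unique continuous viscosity solutions \cite[Section 2]{BLT}. The constant $c$ is unique and $u_\gl\to u_0$ uniformly \cite[Theorem 1 and Section 5]{DI}. Replacing $H$ by $H-c$, we assume that $c=0$.

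In Sections \ref{sec.visc}--\ref{sec.asy} we also assume:
\begin{itemize}
\item[\bf(IR)] $\supp\nu$ generates a dense subgroup of $\T$.
\end{itemize}
A closed subsemigroup of $\T$ is a subgroup, so the finite sums of points of $\supp\nu$ are then dense. We will see that \eqref{E0} has a unique solution $u$ with $\bar u=0$, which is semiconcave. We set $b:=-D_pH(\cdot,Du)$. The last hypothesis of Theorem \ref{general}, in force in Sections \ref{sec.dual} and \ref{sec.asy}, reads:
\begin{itemize}
\item[\bf(ND)] there is no $e\ne0$ such that $e\cdot b$ is a.e.\ constant.
\end{itemize}
The two formulations agree because $Du$ is continuous on the set where it exists.

\section{The viscous approximation}\label{sec.visc}

\subsection{A priori bounds}
For $\eps\in(0,1]$ let $\II_\eps:=\II+\eps\Delta$, and let $\II_\eps^*$ be its adjoint.

\begin{lemma}\label{apriori}
There are constants $c_\eps$ and smooth functions $u^\eps_\gl$, $\gl\in[0,1]$, such that
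\[
\gl u^\eps_\gl-\II_\eps u^\eps_\gl+H(x,Du^\eps_\gl)=c_\eps,\qquad |u^\eps_\gl|+|Du^\eps_\gl|\le C,\qquad D^2u^\eps_\gl\le C,
\]
and $u^\eps:=u^\eps_0$ has mean zero. For smooth initial data, the equation
\begin{equation}\label{par}
v_t+\gl v-\II_\eps v+H(x,Dv)=c_\eps
\end{equation}
has a global smooth solution. If $\omega:=\osc(v(0)-u^\eps_\gl)$ and $D^2v(0)\le M_0$, then
\[
\osc(v(t)-u^\eps_\gl)\le\omega,\qquad D^2v(t)\le\max\{M_0,C(1+\omega)\},\qquad D^2v(t)\le C(1+\omega+1/t).
\]
\end{lemma}

\begin{proof}
The operator $\II$ commutes with derivatives, and $\|\II\varphi\|\le\eta\|D^2\varphi\|+C_\eta\|\varphi\|$ for every $\eta>0$, in Lebesgue and H\"older norms. Existence and smoothness therefore follow from a priori bounds exactly as for $\II=0$, and we only prove the bounds.

Let $v$ solve \eqref{par}, with any constant on the right. Put $L:=\|Dv(t)\|_\infty$ and $M:=\max_{x,\,|e|=1}v_{ee}\ge0$. Differentiate the equation twice in the direction $e$ and evaluate at a maximum point. Since $|Dv_e|\ge M$ there, {\bf(H)} gives
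\begin{equation}\label{riccati}
M'\le-\tfrac\theta2M^2+C(1+L^2)\quad\text{for a.e. }t.
\end{equation}
Suppose that $v$ is stationary and $\gl>0$. Then $M\le C(1+L)$. Integrating the equation and bounding $\gl v$ by the maximum principle, we find $\int H(x,Dv)\le\max H(\cdot,0)$, so $\|Dv\|_2\le C$. Morrey's inequality yields $\osc v\le C\|Dv\|_{2d+2}\le CL^{d/(d+1)}$. By \eqref{sc}, $L^2\le C(1+L)L^{d/(d+1)}$, so $L$ and $M$ are bounded. Letting $\gl\to0$ produces $(u^\eps,c_\eps)$, and comparison with $u^\eps\pm\|u^\eps\|_\infty$ bounds $u^\eps_\gl$.

For the Cauchy problem, the oscillation bound is the maximum principle. Then \eqref{sc} and \eqref{riccati} give $M'\le-\frac\theta4M^2+C(1+\omega)^2$, which implies the other two bounds.
\end{proof}

By stability and uniqueness, as $\eps\to0$ we have $c_\eps\to0$ and $u^\eps_\gl\to u_\gl$ for $\gl>0$. Likewise, solutions of \eqref{par} with $\gl=0$ and uniformly convergent initial data converge to solutions of \eqref{cauchy}.

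\subsection{The critical equation}
The next lemma is proved by the strong maximum principle, as in \cite{BKLT,BLT}.

\begin{lemma}\label{qual}
Equation \eqref{E0} has a unique solution $u$ with mean zero. For every solution $v$ of \eqref{cauchy}, $v(t)-u$ converges uniformly to a constant as $t\to\infty$. Moreover, $u^\eps\to u$, and $\osc(u^\eps_\gl-u)\to0$ as $(\gl,\eps)\to(0,0)$.
\end{lemma}

\begin{proof}
Let $u$ be the limit of $u^\eps$ along some sequence. The function $\max(v(t)-u)$ is bounded and nonincreasing; call $a$ its limit. By Lemma \ref{apriori}, $v(t_n)$ converges uniformly for some $t_n\to\infty$. Let $v_\infty$ be the solution of \eqref{cauchy} that starts from this limit, and $w:=v_\infty-u$. By comparison, $\max w(t)=a$ for all $t$. As a limit of differences of viscous solutions, $w$ is a viscosity subsolution of $w_t-\II w-C|Dw|=0$.

Suppose that $w(1,x)=a$ and $w(1,x+z)<a$ for some $z\in\supp\nu$. Take a small bump $\chi\ge0$, positive at $(1,x+z)$ and vanishing near $(1,x)$, with $w\le a-\chi$. Testing with $a-\chi$ gives $\int\chi(1,x+z')\,\nu(dz')\le0$, which is false. By {\bf(IR)}, then, $w(1)\equiv a$, and comparison gives $v(t)-u\to a$. Applied to a stationary $v$, this proves uniqueness. The last assertions follow by compactness.
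\end{proof}

By \eqref{sc2}, $u$ and $u_\gl$ also solve their equations in the sense of distributions. In particular $\int H(x,Du)\,dx=0$.

\subsection{Functions close to the critical solution}
Fix $\Lambda\ge1$ so large that $D^2u^\eps_\gl\le\Lambda-1$ and that every solution of \eqref{par} with $\omega\le1$ satisfies $D^2v(t)\le\Lambda$ for $t\ge1$, and for all $t\ge0$ if $D^2v(0)\le\Lambda$. We will denote by $s$ the reversed time, which is the time of the controlled process.

\begin{definition}
Let $\delta\in(0,1]$. A pair $(\eps,U)$ is \emph{$\delta$-admissible} on an interval $J$ if $0<\eps\le\delta$, $U\in C^\infty(J\times\T)$ and
\[
D^2U\le\Lambda,\qquad |U-u|\le\delta,\qquad |-\partial_sU-\II_\eps U+H(x,DU)|\le\delta .
\]
We then set $b_U:=-D_pH(x,DU)$ and $\LL_U:=\II_\eps+b_U\cdot D$.
\end{definition}

By {\bf(H)} and \eqref{sc}, there is $\Lambda_1$ such that
\begin{equation}\label{drift}
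|b_U|\le\Lambda_1,\qquad \dv b_U\ge-\Lambda_1,\qquad\text{and hence}\quad\|\dv b_U(s)\|_1\le2\Lambda_1 .
\end{equation}
By \eqref{sc2}, $b_U(s)\to b$ in $L^2(\T)$ as $\delta\to0$, uniformly in $s$ and $U$.

\begin{lemma}\label{adm}
For every $\delta>0$ there is $\delta'>0$ with the following property. Let $\gl,\eps\le\delta'$, and let $v$ solve \eqref{par} on $[t_0,t_1]$ with $D^2v\le\Lambda$ and $\osc(v(t)-u)\le\delta'$. Then $U(s):=(v-\bar v)(t_1-s)$ defines a $\delta$-admissible pair on $[0,t_1-t_0]$.
\end{lemma}

\begin{proof}
We have $|U-u|\le\delta'$ and $-\partial_sU-\II_\eps U+H(x,DU)=\int H(x,DU)\,dx-\gl U$. The right-hand side tends to $\int H(x,Du)\,dx=0$ as $\delta'\to0$, by \eqref{sc2}.
\end{proof}

\section{Duality techniques: the adjoint equation}\label{sec.dual}

To an admissible pair we associate the equation
\begin{equation}\label{FP}
\partial_s\rho+\dv(b_U\rho)=\II_\eps^*\rho ,\tag{FP}
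\end{equation}
which preserves order and maps densities to densities. For $q\in(1,2]$ we write $q':=q/(q-1)$.

\subsection{Densities do not concentrate}

\begin{proposition}\label{noconc}
For every $K>0$ there are $q\in(1,2]$, $\delta>0$ and $R_0\ge1$ such that, for every $\delta$-admissible pair on $[0,1]$ and every density $\rho(0)$, the solution of \eqref{FP} satisfies
\[
\|\rho(1)\|_q\le\max\big\{e^{-K/q'}\|\rho(0)\|_q,\ R_0\big\},\qquad \|\rho(s)\|_q\le e^{\Lambda_1s/q'}\|\rho(0)\|_q .
\]
\end{proposition}

It will matter later that $K$ can be taken arbitrarily large.

\begin{proof}
\emph{Step 1: choice of the jumps.} For $\xi\in\R^d$ write $\hat\xi:=(1,\xi)$. By {\bf(ND)}, there are points $x_0,\dots,x_d$ of differentiability of $u$ such that the vectors $\hat b(x_i)$ span $\R^{d+1}$. For $\eta>0$ let $\beta:=-D_pH(\cdot,Du^\eta)$. By \eqref{sc2}, there are $c_0>0$ and balls $B_i$ centered at $x_i$ such that, for all small $\eta$,
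\begin{equation}\label{span}
\text{for each unit vector $e\in\R^{d+1}$ there is $i$ with $|\hat\beta\cdot e|\ge c_0$ on $B_i$.}
\end{equation}
Let $\nu_0$ be the restriction of $\nu$ to $\{|z|>r_0\}$. Let $\varpi$ be the image on $\T$ of the probability measure $\sum_{k\ge1}2^{-k}(\nu_0/\nu_0(\R^d))^{*k}$. By {\bf(IR)}, some finite set of sums of points of $\supp\nu$ meets every ball with half the radius of the smallest $B_i$. This set lies in $\supp\varpi$ if $r_0\in(0,1)$ is small. We fix such an $r_0$, and get $\varpi_0>0$ with
\begin{equation}\label{reach}
\varpi(B_i-x)\ge\varpi_0\qquad\text{for all $i$ and all $x\in\T$.}
\end{equation}

\emph{Step 2: freezing the small jumps.} Let $\JJ f:=\int(f^z-f)\,\nu_0(dz)$, and let $Z$ be the L\'evy process with generator $\II_\eps-\JJ$ and $Z_0=0$. Its jumps are bounded, so $\E|Z_{s+\ell}-Z_s|\le C\sqrt\ell$ for $\ell\le1$. For each path of $Z$, put $\mathbf b(s,y):=b_U(s,y+Z_s)$ and solve
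\[
\partial_s\varrho+\dv(\mathbf b\varrho)=\JJ^*\varrho,\qquad\varrho(0)=\rho(0).
\]
The solution is adapted and Lipschitz, and $\varrho(s)$ is a density. Suppose that $\sigma$ is adapted and Lipschitz, with $\partial_s\sigma+\dv(\mathbf b\sigma)-\JJ^*\sigma=\mathsf e$. For smooth $f$, It\^o's formula gives
\begin{equation}\label{ito}
\frac{d}{ds}\,\E\!\int f(s,y+Z_s)\,\sigma\,dy=\E\!\int\big[(\partial_sf+\LL_Uf)(s,y+Z_s)\,\sigma+f(s,y+Z_s)\,\mathsf e\big]\,dy .
\end{equation}
With $\sigma=\varrho$, this shows that $\rho(s,x)=\E\,\varrho(s,x-Z_s)$. Hence $\int\rho(s)^q\le\E\int\varrho(s)^q$.

From now on $N_0:=\int\rho(0)^q$ and $\sigma:=\varrho^q/N_0$. The chain rule gives $\mathsf e=(q-1)\Lambda_1\sigma-\mathsf R$, where
\[
\mathsf R:=(q-1)(\dv\mathbf b+\Lambda_1)\sigma+\frac1{N_0}\int \mathsf D\big(\varrho(y-z),\varrho(y)\big)\,\nu_0(dz)\ge0
\]
and $\mathsf D(a,a'):=a^q-a'^{\,q}-q\,a'^{\,q-1}(a-a')\ge0$. Therefore, for every path,
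\begin{equation}\label{mass}
\int\sigma(s)\le e^{(q-1)\Lambda_1s},\qquad \int\sigma(s)+\int_0^s\!\!\int\mathsf R=1+(q-1)\Lambda_1\int_0^s\!\!\int\sigma .
\end{equation}
This proves the second estimate of the proposition.

\emph{Step 3: what happens if the first estimate fails.} For each $n$, with $q=1+1/n$, there are then a $1/n$-admissible pair and a solution such that $\int\rho(1)^q>\max\{e^{-K/n}N_0,\,n^3\}$. We omit the index $n$ and write $\langle f\rangle:=\E\iint f\sigma$. Since $\E\int\sigma(1)\ge e^{-K/n}$, \eqref{mass} gives
\begin{equation}\label{diss}
\E\iint\mathsf R\le C/n,\qquad\langle1\rangle\to1 .
\end{equation}
We draw three consequences.

First, $\sigma$ concentrates. The set $F:=\{\varrho>n\}\subset(0,1)\times\T$ has measure at most $1/n$. Outside $F$ we have $\sigma\le n^2/N_0\le C/n$. Hence $\langle\1_F\rangle\to1$.

Second, $\sigma$ is comparable with its translates. Let $\Theta(g,\kappa):=\langle\1_{\{\sigma^g\le\kappa\sigma\}}\rangle$. If $a'^{\,q}\le\kappa a^q$, then $\mathsf D(a,a')\ge a^q(1-q\kappa^{1-1/q})$. Also $n(1-q\kappa^{1-1/q})\to\log(1/\kappa)-1$. Thus, for small $\kappa$, \eqref{diss} yields
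\[
\limsup_n\int\Theta(z,\kappa)\,\nu_0(dz)\le\frac{C}{\log(1/\kappa)-1}.
\]
Distinguishing whether $\sigma^g\le\kappa\sigma$ or not, we see that
\[
\Theta(g+z,\kappa\kappa')\le\Theta(g,\kappa)+\kappa^{-1}\Theta(z,\kappa').
\]
By induction on the number of jumps, $\limsup_n\int\Theta(g,\kappa)\,\varpi(dg)\to0$ as $\kappa\to0$. By Markov's inequality we can fix $\kappa>0$ such that the set
\[
F':=\big\{(s,y)\in F\ :\ \varpi\{g:\sigma(s,y+g)\le\kappa\sigma(s,y)\}\le\varpi_0/2\big\}
\]
satisfies $\langle\1_{F'}\rangle\ge1/2$ for all large $n$.

Third, the drift is almost smooth where $\sigma$ lives. For $\eps\le\eta$ we have
\[
-\II_\eps u^\eta+H(x,Du^\eta)=c_\eta+(\eta-\eps)\Delta u^\eta\le c_\eta+d\Lambda\eta .
\]
Let $f:=U-u^\eta$. Uniform convexity and admissibility give
\[
\tfrac\theta2|Df|^2\le-(\partial_sf+\LL_Uf)+1/n+c_\eta+d\Lambda\eta .
\]
We insert this in \eqref{ito}. Since $\E\iint|\mathsf e|\to0$, $|f|\le1/n+\|u^\eta-u\|_\infty$ and $|b_U-\beta|\le|Df|/\theta$, we get
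\begin{equation}\label{nearopt}
\limsup_n\ \big\langle|\mathbf b-\beta(y+Z_s)|\big\rangle\le\omega(\eta),\qquad\text{where }\omega(0^+)=0 .
\end{equation}

\emph{Step 4: contradiction.} Fix a path of $Z$ and write $\nabla:=(\partial_s,D)$. Apply Lemma \ref{test} to the set $F$ in the torus $(\R/\Z)\times\T$. We obtain $\Phi\in C^{1,1}$ with $|\nabla\Phi|\le C\tau_n$ and $-\tau_nI\le\nabla^2\Phi\le I$, where $\tau_n\to0$ does not depend on the path. The matrix $\mathsf A:=\nabla^2\Phi+\tau_nI\ge0$ has an eigenvalue $\ge1$ at a.e.\ point of $F$.

Let $\tilde Z_s:=\ell^{-1}\int_s^{s+\ell}Z$ and $\tilde\beta(s,y):=\hat\beta(y+\tilde Z_s)$. For $g\in\T$, test the equation of $\sigma$ with
\[
\psi(s,y):=\tilde\beta(s,y)\cdot\nabla\Phi(s,y-g).
\]
The operator $\JJ$ is bounded, and $\iint|\mathsf e|\le C$ by \eqref{mass}. So $|\iint\sigma\,\hat{\mathbf b}\cdot\nabla\psi|\le C\|\psi\|_\infty\le C\tau_n$. Expanding $\nabla\psi$ and replacing $\hat{\mathbf b}$ by $\tilde\beta$, we find
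\[
\iint\sigma^g\,\mathsf A\tilde\beta^g\cdot\tilde\beta^g\le C\iint\sigma|\hat{\mathbf b}-\tilde\beta|+C_\eta\tau_n\Big(1+\int_0^1|\dot{\tilde Z}|\Big),
\]
with $C$ independent of $\eta$, $\ell$ and $g$. At a.e.\ $(s,y)\in F'$ we have $\mathsf A\ge e\otimes e$ for some unit vector $e$. By \eqref{span} and \eqref{reach}, the set of $g$ for which both $|\tilde\beta^g\cdot e|\ge c_0$ and $\sigma^g>\kappa\sigma$ hold at $(s,y)$ has $\varpi$-measure at least $\varpi_0/2$. Integrating in $g$ therefore gives
\[
\tfrac12\kappa c_0^2\varpi_0\iint_{F'}\sigma\le C\iint\sigma|\hat{\mathbf b}-\tilde\beta|+C_\eta\tau_n\Big(1+\int_0^1|\dot{\tilde Z}|\Big).
\]
This inequality holds for every path and no longer involves $\Phi$. Take expectations and let $n\to\infty$. By \eqref{nearopt} and \eqref{mass},
\[
\tfrac14\kappa c_0^2\varpi_0\le C\omega(\eta)+C_\eta\sqrt\ell .
\]
Letting $\ell\to0$ and then $\eta\to0$, we reach a contradiction.
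\end{proof}

\subsection{Densities leave no vacuum}

\begin{proposition}\label{novac}
For every $q\in(1,2]$ and $R\ge1$ there are $\delta,c_1>0$ with the following property. If a family of densities solves \eqref{FP} for a $\delta$-admissible pair on $[0,1]$, and $\|\rho(s)\|_q\le R$ for all $s$, then the set $\{\rho<c_1\}\subset(0,1)\times\T$ has measure less than $1/8$.
\end{proposition}

\begin{proof}
Otherwise there are $1/n$-admissible pairs, with drifts $b_n$, and solutions $\rho_n$ such that $|\{\rho_n<e^{-n}\}|\ge1/8$.

\emph{Step 1: a logarithmic transform.} Let
\[
h(r):=1+\frac1n\log\frac{r+e^{-n}}{r+1},\qquad\zeta=\zeta_n:=h(\rho_n).
\]
The function $h$ increases from $0$ to $1$, $rh'(r)\le1$, and $e^{nh}$ is concave. The chain rule gives
\begin{equation}\label{zeta}
\partial_s\zeta+\dv(b_n\zeta)-\II_\eps^*\zeta=\mu:=(\zeta-\rho_nh'(\rho_n))\dv b_n+Q,
\end{equation}
where $Q:=h'(\rho_n)\II_\eps^*\rho_n-\II_\eps^*\zeta$. Put $\mathsf E(t):=e^t-1-t$. The concavity of $e^{nh}$ implies
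\[
Q\ge\int\frac1n\,\mathsf E\big(n(\zeta^{-z}-\zeta)\big)\,\nu(dz)+n\eps|D\zeta|^2\ge0 .
\]
Integrating \eqref{zeta} and using \eqref{drift}, we get $\iint Q\le C$ and $\iint|\mu|\le C$. For $|t|\le1$ we have $\mathsf E(nt)/n\ge\max\{t^2/3,\,nt_+^2/2\}$. Hence
\begin{equation}\label{dirichlet}
\iint\Gamma(\zeta,\zeta)\le C,\qquad\int\nu(dz)\iint(\zeta^{-z}-\zeta)_+^2\le C/n,
\end{equation}
where
\[
\Gamma(f,k):=\int(f^{-z}-f)(k^{-z}-k)\,\nu(dz)+2\eps Df\cdot Dk=\II_\eps^*(fk)-f\II_\eps^*k-k\II_\eps^*f .
\]
The function $\zeta^{-z}-\zeta$ is bounded and has mean zero. So, after passing to a subsequence, the subgroup
\[
G:=\Big\{g\in\T:\ \iint|\zeta_n^g-\zeta_n|^2\to0\Big\}
\]
contains $\nu$-a.e.\ $z$. It is dense by {\bf(IR)}.

\emph{Step 2: high frequencies.} For $M\ge1$ let $\G_j:=\partial_j(M^2-\Delta)^{-1}$. This is convolution with a kernel of $L^1$ norm at most $C/M$. The operators $\partial_i\G_j$ are self-adjoint on $L^2$ with norm at most $1$. Their symbols are $C/M$-Lipschitz, so their commutators with a smooth function $\phi$ have norm at most $C_\phi/M$.

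Fix $g\in G$ and $\phi\in C^\infty(\T)$, and put $f:=\zeta^g$ and $k:=\G_j\zeta$. From \eqref{zeta},
\begin{align*}
\frac d{ds}\int\phi fk={}&\int(\II_\eps\phi+b_n^g\cdot D\phi)fk-\int\phi\,\Gamma(f,k)+\int\phi\,(\mu^gk+f\,\G_j\mu)\\
&+\int\phi f\,b_n^g\cdot D\G_j\zeta-\int\zeta\,b_n\cdot D\G_j(\phi f).
\end{align*}
After integration in $s$, all the terms on the first line are $O(1/M)$, uniformly in $n$; for the term with $\Gamma$ we use \eqref{dirichlet} and the Cauchy--Schwarz inequality. On the second line we commute $\phi$ with $D\G_j$, and use that $f-\zeta\to0$ and $b_n\to b$ in $L^2$. It follows that $a:=\phi\,(b^g-b)$ satisfies
\begin{equation}\label{module}
\lim_{M\to\infty}\limsup_{n\to\infty}\Big|\iint\zeta_n\,a\cdot D\G_j\zeta_n\Big|=0\qquad\text{for }j=1,\dots,d.
\end{equation}
The integral is bounded by $C\|a\|_2$, so the fields $a$ satisfying \eqref{module} form a closed subspace of $L^2(\T;\R^d)$. As $G$ is dense, this subspace contains $\phi\,(b^g-b)$ for all $\phi$ and all $g\in\T$. If $a'$ is orthogonal to it, then $a'(x)\cdot(b(x+g)-b(x))=0$ for a.e.\ $(x,g)$, and $a'=0$ by {\bf(ND)}. Thus \eqref{module} holds for every $a$. Take for $a$ the $j$-th coordinate vector and sum over $j$. Denoting by $\hat\zeta_n(s,\xi)$ the Fourier coefficient of $e^{i\xi\cdot x}$, we obtain
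\[
\lim_{M\to\infty}\limsup_{n\to\infty}\int_0^1\sum_\xi\frac{|\xi|^2}{M^2+|\xi|^2}\,|\hat\zeta_n(s,\xi)|^2\,ds=0 .
\]

\emph{Step 3: conclusion.} For each fixed frequency $\xi\ne0$ there is $g\in G$ with $e^{i\xi\cdot g}\ne1$, so $\hat\zeta_n(\cdot,\xi)\to0$ in $L^2(0,1)$. Together with Step 2, this gives $\iint|\zeta_n-\bar\zeta_n(s)|^2\to0$. By H\"older's inequality, $\rho_n(s)\ge1/2$ on a set of measure at least $(2R)^{-q'}$, for every $s$. On this set $\zeta_n\ge1-(\log3)/n$. Hence $\bar\zeta_n\to1$ in $L^2(0,1)$, and so $\iint|\zeta_n-1|^2\to0$. But $\zeta_n\le(\log2)/n$ on $\{\rho_n<e^{-n}\}$, a contradiction.
\end{proof}

\subsection{The contraction estimate}

\begin{theorem}\label{contr}
For every $K>0$ there are $\delta,T,C>0$, $c_2\in(0,1)$ and a seminorm $[\,\cdot\,]$ on $C(\T)$, with
\begin{equation}\label{seminorm}
\tfrac13\|w-\bar w\|_1\le[w]\le\osc w,
\end{equation}
such that the following holds. Let $(\eps,U)$ and $(\eps,U')$ be $\delta$-admissible on $J$, let $\mathsf a\ge0$, and let $w\in C^\infty(J\times\T)$ satisfy
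\begin{equation}\label{two}
\partial_sw+\LL_Uw\ge-\mathsf a,\qquad\partial_sw+\LL_{U'}w\le\mathsf a .
\end{equation}
\begin{itemize}
\item[(i)] If $J=[0,T]$, then $[w(0)]\le(1-c_2)[w(T)]+2\mathsf aT$.
\item[(ii)] If $J=[0,n]$ with $n\in\mathbb N$, and $r\in(0,1]$ satisfies $e^{Kn}\ge Cr^{-d}$, then
\[
\|w(0)-\bar w(n)\|_\infty\le[w(n)]+\mathsf an+Cr\Lip w(0).
\]
\end{itemize}
\end{theorem}

\begin{proof}
Take $q$ and $R_0$ from Proposition \ref{noconc}, put $R:=2e^{\Lambda_1}R_0$, and take $c_1$ from Proposition \ref{novac}. Let $\delta$ be good for both. Let $\mathcal P$ be the set of densities with $\|\rho\|_q\le R$, and define
\[
[w]:=\sup_{\rho,\rho'\in\mathcal P}\int w\,(\rho-\rho').
\]
The choice $\rho'=1$ and $\rho=1+(f-\bar f)/3$, with $f$ smooth and $|f|\le1$, proves \eqref{seminorm}. If $\rho$ and $\rho'$ are densities solving \eqref{FP} for $U$ and $U'$ respectively, then \eqref{two} gives
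\begin{equation}\label{duality}
\frac d{ds}\int w\rho\ge-\mathsf a,\qquad\frac d{ds}\int w\rho'\le\mathsf a .
\end{equation}

(i) Choose an integer $T$ with $e^{-K(T-1)/q'}R\le R_0$, and let $\rho(0),\rho'(0)\in\mathcal P$. By Proposition \ref{noconc}, both solutions have $L^q$ norm at most $R/2$ on $[T-1,T]$. By Proposition \ref{novac}, at some time $s_*\in[T-1,T]$ both are at least $c_1$ on a set of measure $3/4$. Let $c_2:=\min\{c_1/4,1/2\}$, and let $\chi$ be the multiple of $\rho\rho'/(\rho+\rho')$, taken at time $s_*$, with integral $c_2$. The multiplier is at most $1$, so $\chi<\min\{\rho(s_*),\rho'(s_*)\}$.

Restart the two equations at time $s_*$ from the densities $(\rho(s_*)-\chi)/(1-c_2)$ and $(\rho'(s_*)-\chi)/(1-c_2)$. The new solutions are bounded by $2\rho$ and $2\rho'$, so they belong to $\mathcal P$ at time $T$. Using \eqref{duality} on $[0,s_*]$ and on $[s_*,T]$, we get
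\[
\int w(0)\,(\rho(0)-\rho'(0))\le(1-c_2)[w(T)]+2\mathsf aT .
\]

(ii) Given $x\in\T$, let $\rho(0)=\rho'(0)$ be the heat kernel at time $r^2$ centered at $x$. Then $\|\rho(0)\|_q\le(Cr^{-d})^{1/q'}$ and $|w(0,x)-\int w(0)\rho(0)|\le Cr\Lip w(0)$. By Proposition \ref{noconc}, $\rho(n)$ and $\rho'(n)$ belong to $\mathcal P$. Since $1\in\mathcal P$, the claim follows from \eqref{duality}.
\end{proof}

\section{Asymptotic analysis}\label{sec.asy}

In this section we prove Theorem \ref{general}. Inequalities of the form \eqref{two} always come from convexity:
\begin{equation}\label{convex}
-b_U\cdot D(U'-U)\le H(x,DU')-H(x,DU)\le-b_{U'}\cdot D(U'-U).
\end{equation}
We write $\LL_\gl:=\II_\eps-D_pH(x,Du^\eps_\gl)\cdot D$. By Lemmas \ref{qual} and \ref{adm}, $u^\eps_\gl$ minus its mean is $\delta$-admissible when $\gl$ and $\eps$ are small. It suffices to prove the estimates for small $\gl$.

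\subsection{Large time convergence}
\begin{proof}[Proof of Theorem \ref{general}-(i)]
Apply Theorem \ref{contr} with $K=1$, and let $\delta'\le1$ be given by Lemma \ref{adm}. By Lemma \ref{qual}, after a shift in time we may assume that $\osc(v(0)-u)<\delta'/2$. Let $v^\eps$ solve \eqref{par} with $\gl=0$ and smooth initial data converging to $v(0)$, and let $w:=v^\eps-u^\eps$. For small $\eps$, Lemma \ref{adm} applies to $v^\eps$ for $t\ge1$. By \eqref{convex}, $w$ satisfies \eqref{two} in reversed time, with $\mathsf a=0$. Hence $[w(t)]\le C(1-c_2)^{t/T}$ for $t\ge1$. Since $w(t)$ is uniformly Lipschitz,
\[
\osc w(t)\le C\|w(t)-\bar w(t)\|_1^{1/(d+1)}\le Ce^{-\gamma t},
\]
with $\gamma>0$ independent of $v$ and $\eps$. Let $\eps\to0$. By comparison, the ranges of the functions $v(t)-u$ are nested intervals, and the assertion follows.
\end{proof}

\subsection{The discounted solutions}
\begin{proof}[Proof of Theorem \ref{general}-(ii)]
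By \eqref{convex}, $w:=u^\eps_\gl-u^\eps$ satisfies
\begin{equation}\label{stat}
\LL_0w\ge\gl u^\eps_\gl\ge\LL_\gl w .
\end{equation}
So \eqref{two} holds with $\mathsf a=C\gl$. Theorem \ref{contr}-(i) gives $[w]\le C\gl$. Theorem \ref{contr}-(ii), with $r=\gl$ and $n$ of order $|\log\gl|$, gives $\osc w\le C\gl|\log\gl|$. We let $\eps\to0$.
\end{proof}

\subsection{The optimal rate}
Now let $H=\frac12|p|^2+A(x)\cdot p-V(x)$, and put $\Lambda_2:=\Lambda+\Lip A$. Denote by $\mathsf T^\gl_t$ the Markov semigroup generated by $\LL_\gl$. The logarithm above is the time needed to spread a point mass. The next proposition shows that Lipschitz observables do not feel this delay.

\begin{proposition}\label{mixing}
There are $C,\gamma>0$ such that, for all small $\gl\ge0$ and $\eps>0$,
\[
\osc\mathsf T^\gl_tf\le Ce^{-\gamma t}\Lip f\qquad\text{for all $t\ge0$ and all Lipschitz $f$.}
\]
\end{proposition}

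\begin{proof}
Let $\Lambda_3:=2d\Lambda_2+3$, and apply Theorem \ref{contr} with $K:=2d\Lambda_3+1$. Since $\osc\mathsf T^\gl_tf$ is nonincreasing, we may take $t=2n$ with $n$ a large integer. We may also assume that $\Lip f\le1$. Put $\eta:=e^{-\Lambda_3n}$. Mollifying $f$ at scale $\sqrt\eta$ changes it by at most $\sqrt\eta$, so we may assume that $f$ is smooth and $\eta|D^2f|\le1$.

Let $v$ solve \eqref{par} with $v(0)=u^\eps_\gl+\eta f$. By Lemma \ref{apriori}, $D^2v\le\Lambda$ and $\osc(v(t)-u^\eps_\gl)\le C\eta$, so Lemma \ref{adm} applies to $v$. The function $w:=e^{\gl t}(v-u^\eps_\gl)/\eta$ satisfies $w(0)=f$ and, by \eqref{convex},
\begin{equation}\label{wineq}
\II_\eps w-D_pH(x,Dv)\cdot Dw\le w_t\le\LL_\gl w .
\end{equation}
In reversed time this is \eqref{two} with $\mathsf a=0$. By Theorem \ref{contr}-(i), $[w(n)]\le Ce^{-\gamma_1n}$ for some $\gamma_1\in(0,1)$. Next we use Theorem \ref{contr}-(ii) between the times $2n$ and $n$, with $r:=\eta^2$. The choice of $K$ allows this for large $n$. As $\Lip w(2n)\le Ce^{2n}/\eta$, we get
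\[
\mathsf T^\gl_{2n}f\ge w(2n)\ge\bar w(n)-Ce^{-\gamma_1n}\qquad\text{on }\T .
\]
The first inequality in \eqref{wineq} gives $w(n,x)\ge\E f(X'^{\,x}_n)$. Here $X'^{\,x}$ starts at $x$, has drift $-D_pH(\cdot,Dv(n-s))$, and is driven by the L\'evy process with generator $\II_\eps$. We compare it with the process generated by $\LL_\gl$ and driven by the same noise. By Lemma \ref{flows},
\[
\bar w(n)\ge\int\mathsf T^\gl_nf-Ce^{d\Lambda_2n}\sqrt\eta\ge\int\mathsf T^\gl_nf-Ce^{-n}.
\]
Thus $\mathsf T^\gl_{2n}f\ge\int\mathsf T^\gl_nf-Ce^{-\gamma_1n}$ on $\T$. The same inequality for $-f$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}-(iii)]
For $\gl,\eps>0$ the operator $\gl-\LL_\gl$ is invertible in H\"older spaces. By the implicit function theorem, $u^\eps_\gl$ is differentiable in $\gl$ and
\[
\partial_\gl u^\eps_\gl=-\int_0^\infty e^{-\gl t}\,\mathsf T^\gl_tu^\eps_\gl\,dt .
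\]
Proposition \ref{mixing} gives $\osc\partial_\gl u^\eps_\gl\le C$. We integrate in $\gl$ from $0$, which the proof of part (ii) allows, and obtain
\begin{equation}\label{osceps}
\osc(u^\eps_\gl-u^\eps)\le C\gl .
\end{equation}

It remains to control the additive constant. Let $m^\eps_\gl$ be an invariant probability measure of $\mathsf T^\gl_t$. Integrating \eqref{stat} yields
\[
\int u^\eps_\gl\,dm^\eps_0\le0\le\int u^\eps_\gl\,dm^\eps_\gl .
\]
If $\Lip f\le1$, then Proposition \ref{mixing}, Lemma \ref{flows} and \eqref{osceps} give, for every $t>0$,
\[
\Big|\int f\,d(m^\eps_\gl-m^\eps_0)\Big|\le Ce^{-\gamma t}+\Big|\int(\mathsf T^\gl_tf-\mathsf T^0_tf)\,dx\Big|\le Ce^{-\gamma t}+Ce^{d\Lambda_2t}\sqrt\gl .
\]
Choosing $t$ optimally, we find $|\int u^\eps_\gl\,dm^\eps_0|\le C\gl^\alpha$ with $\alpha:=\gamma/(2\gamma+2d\Lambda_2)$. With $a_\eps:=\int u^\eps\,dm^\eps_0$, this and \eqref{osceps} give $\|u^\eps_\gl-u^\eps+a_\eps\|_\infty\le C\gl^\alpha$. Let $\eps\to0$ along a sequence for which $a_\eps$ converges to some $a$. Then $\|u_\gl-u+a\|_\infty\le C\gl^\alpha$. Hence $u_0=u-a$, and \eqref{rates} follows.
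\end{proof}

\section{Applications}\label{sec.app}

We now take $H=\frac12|p+P|^2-V(x)$ and prove Theorem \ref{main}.

\begin{lemma}\label{sym}
If $\nu$ is irreducible, then {\bf(ND)} holds if and only if there is no $e\ne0$ with $e\cdot DV\equiv0$.
\end{lemma}

\begin{proof}
If $e\cdot(Du+P)$ is a.e.\ constant, then $e\cdot Du=0$, because $Du$ has mean zero. So $u$ is invariant under translations along $e$. By \eqref{E0}, read in the sense of distributions, so is $V$. Conversely, if $V$ is invariant along $e$, then so is $u$, by uniqueness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}-(a)]
If $V$ is constant, then $u_\gl=u_0=0$. Otherwise, let $E\subset\R^d$ be the span of the frequencies $k$ with $\hat V(k)\ne0$, and let $\Pi$ be the orthogonal projection onto $E$. Since $E$ is a rational subspace, $\Pi\Z^d$ is a lattice in $E$. We have $V=V'\circ\Pi$ for a smooth function $V'$ on the flat torus $\T':=E/\Pi\Z^d$, and $V'$ is not invariant along any direction of $E$.

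The image of $\nu$ under $\Pi$, restricted to $E\setminus\{0\}$, is an irreducible L\'evy measure for $\T'$. Its operator $\II'$ satisfies
\[
\II(f\circ\Pi)=(\II'f+\xi\cdot Df)\circ\Pi,\qquad\xi:=\int\big(\1_{\{|\Pi z|<1\}}-\1_{\{|z|<1\}}\big)\,\Pi z\,\nu(dz).
\]
Consider on $\T'$ the operator $\II'$ and the Hamiltonian $\frac12|p+P|^2-\xi\cdot p-V'$, for $p\in E$. Up to a constant, this is again a mechanical Hamiltonian. The viscous solutions of this problem lift to those on $\T^d$, and hence so do their limits. By Lemma \ref{sym}, Theorem \ref{general}-(iii) applies on $\T'$ and gives \eqref{rates}.

For the lower bound, let $w:=u_\gl-u_0$ and $a_\gl:=\frac12(Du_\gl+Du_0)+P$. In the sense of distributions,
\[
\gl u_\gl=\II w-a_\gl\cdot Dw .
\]
By semiconcavity, $a_\gl$ is uniformly bounded and $\dv a_\gl$ is a measure of uniformly bounded mass. Hence $\gl|\int u_\gl\phi|\le C_\phi\osc w$ for every smooth $\phi$. As $V$ is not constant, $u_0\not\equiv0$, and we can choose $\phi$ with $\int u_0\phi\ne0$.
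\end{proof}

\begin{proof}[Proof of Theorem \ref{main}-(b)]
Let $k\in\Z^d\setminus\{0\}$ satisfy $k\cdot z\in\Z$ for $\nu$-a.e.\ $z$. The integral $\xi:=\int_{\{|z|<1\}}k\cdot z\,\nu(dz)$ is finite, because its integrand vanishes $\nu$-a.e.\ near $0$. For a $1$-periodic $f$ we have $\II(f(k\cdot x))=-\xi f'(k\cdot x)$. Take $P:=-\xi k/|k|^2$ and $V:=W(k\cdot x)$, where $W$ is smooth, even and $1$-periodic, $W(0)=0$, and $W>0$ on $(0,1)$. Then $c=|P|^2/2$ and $u_\gl=f_\gl(k\cdot x)$, where
\[
\gl f_\gl+\tfrac12|k|^2(f_\gl')^2=W .
\]
We have $0\le f_\gl\le W/\gl$, so $f_\gl(0)=0$. By uniqueness for the eikonal equation on $(0,1)$, the limit is $f_0(y)=|k|^{-1}\int_0^{|y|}\sqrt{2W}$ for $|y|\le1/2$.

Let $y_n:=2^{-n-1}$. Let $W_0\ge0$ be smooth, even and periodic, with zeros in $[-\frac12,\frac12]$ exactly at $0$ and $\pm y_n$, $n\ge1$. Put $a_n:=|k|^{-1}\int_0^{y_n}\sqrt{2W_0}>0$, and choose $\gl_n\to0$ with $\omega(\gl_n)\le a_n/n$. Define $W$ by adding to $W_0$ disjoint positive bumps at the points $\pm y_n$. We take them so small that $W$ is smooth and $W(y_n)\le\gl_na_n/2$. Then $f_0(y_n)\ge a_n$ and $f_{\gl_n}(y_n)\le a_n/2$, while both functions vanish at $0$. Therefore $\osc(u_{\gl_n}-u_0)\ge a_n/2\ge n\,\omega(\gl_n)/2$.
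\end{proof}

\appendix
\section{Two technical lemmas}

The first lemma combines the Monge--Amp\`ere test function of \cite{Se} with the regularizing effect of concave envelopes, for which see \cite{KK}. We use the following fact on optimal transport, see \cite[Theorem 4.2]{CMS}. If $f$ is a positive probability density in $L^\infty$ of a flat torus, then there is a periodic $\psi$ such that $|x|^2/2+\psi$ is convex and $\det(I+D^2\psi)=f$ a.e., the Hessian being understood in the sense of Aleksandrov.

\begin{lemma}\label{test}
Let $\T'$ be a flat torus of dimension $N$, and let $\tau\in(0,1)$. There is $\delta>0$ such that, for every measurable $F\subset\T'$ with $|F|\le\delta$, there is $\Phi\in C^{1,1}(\T')$ with
\[
|D\Phi|\le C\tau,\qquad-\tau I\le D^2\Phi\le I,
\]
and such that $1$ is an eigenvalue of $D^2\Phi$ at a.e.\ point of $F$. The constant $C$ depends only on $\T'$.
\end{lemma}

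\begin{proof}
Let $a:=2(1+1/\tau)^N$ and $\delta:=1/a$. The density $f:=(1+a\1_F)/(1+a|F|)$ exceeds $(1+1/\tau)^N$ on $F$. Take $\psi$ as above, put $\Phi_0:=\tau\psi$, and define
\[
\Phi(x):=\max\Big\{\sum_{i=0}^Nt_i\big(\Phi_0(x+y_i)-\tfrac12|y_i|^2\big)\ :\ t_i\ge0,\ \sum t_i=1,\ \sum t_iy_i=0\Big\}.
\]
Then $\Phi-|x|^2/2$ is the concave envelope of $\Phi_0-|x|^2/2$; the maximum is attained because $\Phi_0$ is bounded and continuous. In particular $\Phi\ge\Phi_0$ and $D^2\Phi\le I$. As a supremum of $\tau$-semiconvex functions, $\Phi$ satisfies $D^2\Phi\ge-\tau I$. It is periodic, so $|D\Phi|\le C\tau$ by \eqref{sc}.

Let $x\in F$ be a point where $\Phi$ and $\psi$ have second-order expansions and $\det(I+D^2\psi)=f$. If $\Phi(x)=\Phi_0(x)$, then $\tau D^2\psi\le D^2\Phi\le I$ at $x$. This gives $f(x)\le(1+1/\tau)^N$, which is false. So $\Phi(x)>\Phi_0(x)$, and a maximizer has some $t_i>0$ with $y_i\ne0$. The concave envelope is affine on the segment $[x,x+y_i]$. Therefore $D^2\Phi(x)y_i\cdot y_i=|y_i|^2$.
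\end{proof}

The second lemma is a stability estimate for expanding flows. It is based on the Lipschitz continuity of their inverses, a familiar feature of one-sided Lipschitz fields \cite{BJM}.

\begin{lemma}\label{flows}
Let $U,U'\in C^\infty([0,t]\times\T)$ satisfy $D^2U\le\Lambda$, $D^2U'\le\Lambda$ and $\osc(U-U')(s)\le\eta$ for all $s$. Let $Y$ be a c\`adl\`ag path in $\R^d$, and let
\[
X^x_s=x-\int_0^s(DU+A)(s',X^x_{s'})\,ds'+Y_s .
\]
Define $X'^{\,x}$ in the same way, with $U'$ in place of $U$. Then
\[
\int_\T|X^x_t-X'^{\,x}_t|\,dx\le Ce^{d\Lambda_2t}\sqrt\eta,
\]
where $\Lambda_2=\Lambda+\Lip A$ and $C$ depends only on $d$.
\end{lemma}

\begin{proof}
Adding the semiconcavity inequalities for $U$ at $x$ and for $U'$ at $y$, we get
\[
(DU(x)-DU'(y))\cdot(x-y)\le\Lambda|x-y|^2+\eta .
\]
So $\xi_s:=X^x_s-X'^{\,y}_s$ satisfies $\frac d{ds}|\xi_s|^2\ge-2\Lambda_2(|\xi_s|^2+\eta)$. With $\ell:=e^{-\Lambda_2t}$, it follows that
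\begin{equation}\label{back}
\ell^2|x-y|^2\le|X^x_t-X'^{\,y}_t|^2+\eta .
\end{equation}
The maps $\Psi(x):=X^x_t$ and $\Psi'(x):=X'^{\,x}_t$ are diffeomorphisms of $\R^d$ that commute with the lattice translations. By \eqref{back} for two copies of $U'$, the inverse of $\Psi'$ is $1/\ell$-Lipschitz. By \eqref{back} again, the point $y:=\Psi'^{-1}(\Psi(x))$ satisfies $|x-y|\le r:=\sqrt\eta/\ell$.

The curve $\Psi'([x,y])$ joins $\Psi'(x)$ to $\Psi(x)$, and its $\ell r$-neighborhood lies in $\Psi'(B_{2r}(x))$. Slicing this neighborhood orthogonally to $\Psi(x)-\Psi'(x)$, we find
\[
(\ell r)^{d-1}|\Psi(x)-\Psi'(x)|\le C\int_{B_{2r}(0)}\det D\Psi'(x+y')\,dy' .
\]
The function $\det D\Psi'$ has mean $1$ on $\T$. Integrating in $x$ gives $\int|\Psi-\Psi'|\le Cr\ell^{1-d}=C\ell^{-d}\sqrt\eta$.
\end{proof}

\end{document}
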